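\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{lem}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\gri}{\mathcal{O}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\mfg}{\mathfrak{g}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\spl}{\mathfrak{sl}}
\renewcommand{\epsilon}{\varepsilon}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cp}{cp}

\begin{document}
\title[Commuting pairs and representation growth]{On commuting pairs and the
  representation growth of arithmetic groups of type $A_2$}
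\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of a theorem of Avni, Klopsch, Onn and Voll: the
representation zeta function of an arithmetic group of type $A_2$ with the
Congruence Subgroup Property has abscissa of convergence~$1$. We bound the
number of characters of each congruence level by counting commuting pairs of
matrices, and their degrees by exhibiting orthogonal operators. The proof uses
neither the Kirillov orbit method, nor $p$-adic zeta integrals, nor a
classification of similarity classes.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

For a group $G$, write $r_n(G)$ for the number of its irreducible complex
representations of dimension $n$, up to isomorphism. Only continuous
representations are counted for profinite groups, and only rational ones for
algebraic groups. When these numbers are finite, their growth is measured by
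the abscissa of convergence $\alpha(G)$ of the \emph{representation zeta
function}
\[
\zeta_G(s)=\sum_{n=1}^\infty r_n(G)n^{-s}.
\]
Larsen and Lubotzky \cite[Conjecture~1.5]{LL} predicted that $\alpha$ takes
the same value on all irreducible lattices in a given semisimple group of
higher rank.

Let $k$ be a number field, $S$ a finite set of places containing the
archimedean ones, and $\gri_S$ the ring of $S$-integers. Let $\bfG$ be a
connected, simply connected simple $k$-group of type $A_2$, inner or outer. By
an \emph{arithmetic lattice} of $\bfG$ we mean an infinite group $\Gamma$
commensurable to $\bfG(\gri_S)$. It has the \emph{Congruence Subgroup Property}
(CSP) if the congruence kernel is finite. The purpose of this note is to give a
short proof of the following result, announced by Avni, Klopsch, Onn and Voll
as \cite[Theorem~C]{AKOV10}.

\begin{thmABC}\label{thm:main}
Let $\bfG$ be a connected, simply connected simple group of type $A_2$ over a
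number field. Every arithmetic lattice $\Gamma$ of $\bfG$ with the CSP
satisfies $\alpha(\Gamma)=1$.
\end{thmABC}

Together with Margulis' arithmeticity theorem, this gives the conjecture of
Larsen and Lubotzky in type $A_2$ and characteristic $0$, subject to Serre's
conjecture on the CSP; see \cite[Corollary~D]{AKOV10}.

The known proofs of Theorem~\ref{thm:main} pass through exact formulae for
local zeta functions. The original one \cite{AKOV13} computes the zeta
functions of principal congruence subgroups by the orbit method and $p$-adic
integration. It then applies Clifford theory, separately for inner and outer
forms, and controls the exceptional places through a resolution of
singularities. The proof in \cite{AKOV16a} combines the orbit method with a
classification of similarity classes of integral $3\times3$ matrices. Onn,
Prasad and Singla \cite{OPS} extend the resulting formulae to positive
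characteristic by constructing the representations. The base change theorem of
\cite{AKOV16b} shows that $\alpha(\Gamma)$ depends only on the root system, but
does not determine its value.

Exact formulae yield finer information, such as poles and natural boundaries
\cite{AKOV16a,BV}, which we do not recover. For the abscissa, two coarse
estimates suffice. Let $\lri$ be a compact discrete valuation ring of
characteristic $0$, with uniformiser $\pi$ and residue field $\F_q$ of
characteristic~$p$. The \emph{level} of an irreducible character is the least
$\ell$ such that the $\ell$-th principal congruence subgroup lies in its
kernel.

\begin{thmABC}\label{thm:generic}
There is an absolute constant $C$ with the following property. Suppose that
$p\geq5$, and let $G$ be $\SL_3(\lri)$ or $\SU_3(\Lri,\lri)$, where
$\Lri\vert\lri$ is an unramified quadratic extension. Then, for every
$\ell\geq1$,
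\begin{enumerate}
\item[(a)] $G$ has at most $Cq^{2\ell}$ irreducible characters of level $\ell$;
\item[(b)] each of them has degree at least $q^{2\ell}/C$;
\item[(c)] all but at most $Cq^{2\ell-1}$ of them have degree at least
  $q^{3\ell}/C$.
\end{enumerate}
\end{thmABC}

The arguments for (a) and (b) work, with a small loss, at every place. In
particular, division algebras, ramified unitary groups and the primes $2$ and
$3$ need no individual treatment.

\begin{thmABC}\label{thm:local}
Let $v$ be any non-archimedean place of $k$. Every compact open subgroup $U$ of
$\bfG(k_v)$ satisfies $\alpha(U)\leq1$.
\end{thmABC}

The count behind both theorems rests on a simple fact: two linearly independent
elements of $\spl_3$ have a common centraliser of dimension at most~$2$.
Independent commuting pairs modulo $\pi^n$ can therefore be counted by Hensel
lifting, and dependent pairs reduce to independent ones on division by~$\pi$.

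Several ingredients have precedents. The fact just quoted is closely related to
the smoothness of the variety of abelian planes in $\spl_3$, studied by Iliev
and Manivel \cite{IM}. Commuting pairs of $3\times3$ matrices over truncated
polynomial rings are treated in \cite{SS}, and the class numbers of
$\mathrm{GL}_3(\lri/\pi^n\lri)$ are computed in \cite{AOPV}. Sorting characters
into regular and irregular ones by their restriction to the last congruence
layer is standard; see \cite{Hi,OPS}. So is the use of Cayley maps for unitary
groups; cf.\ \cite{AKOV13,AKOV16a}. Bounds like~(b) are proved for Chevalley
groups in \cite{BKMS}. Lemma~\ref{lem:degree} below adapts the classical
argument for Heisenberg groups, and the power of $q$ it produces for irregular
characters also appears in the dimension reduction theorems of \cite{OPS}.

\section{Methodology and proofs}

\subsection{Euler products and the deduction of Theorem~\ref{thm:main}}

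We quote three standard facts.

\begin{enumerate}
\item[(F1)] The abscissa $\alpha$ does not change on passing to a subgroup of
  finite index (open, in the profinite case). If $\bfG(\gri_S)$ has the CSP,
  it has a subgroup $\Gamma_0$ of finite index such that
  \[
  \zeta_{\Gamma_0}(s)=\zeta_{\SL_3(\C)}(s)^{r}\prod_{v\notin S}\zeta_{L_v}(s).
  \]
  Here $r\in\N$, and $L_v$ is open in $\bfG(\gri_v)$ and equal to it for almost
  all $v$. See \cite[Corollary~4.5 and Proposition~4.6]{LL}.
\item[(F2)] For almost all $v$, the group $\bfG(\gri_v)$ is isomorphic to one
  of the groups in Theorem~\ref{thm:generic}, with $\lri=\gri_v$. Indeed,
  $\bfG$ is the norm-one group or a special unitary group of a central simple
  algebra of degree $3$ \cite[\S2.3]{PR}. At almost all places the algebra
  splits, the quadratic extension is unramified and the hermitian form is
  unimodular.
\item[(F3)] Let $p\geq5$. Put $\epsilon=1$ for the finite group $\SL_3(\F_q)$
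  and $\epsilon=-1$ for $\SU_3(\F_{q^2},\F_q)$. The group has one irreducible
  character of degree $q^2+\epsilon q$ and $q-1-\epsilon$ of degree
  $q^2+\epsilon q+1$. Its other non-trivial irreducible characters have degree
  at least $(q-1)^3/3$. See \cite{SF}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given
Theorems~\ref{thm:generic} and~\ref{thm:local}]
By (F1) we may replace $\Gamma$ by $\Gamma_0$. Write $q_v$ for the residue field
cardinality at $v$, and recall that $\sum_v q_v^{-s}$ converges for $s>1$ and
diverges for $s=1$. By (F2) and (F3), almost all $v$ satisfy
\[
\zeta_{L_v}(1)\geq1+\frac{q_v-2}{q_v^2+q_v+1}.
\]
Hence $\zeta_{\Gamma_0}(1)=\infty$.

Now fix $s>1$. Weyl's dimension formula gives
\[
\zeta_{\SL_3(\C)}(s)=\sum_{i,j\geq1}\bigl(ij(i+j)/2\bigr)^{-s}
\leq\sum_{i,j\geq1}(ij)^{-s}<\infty,
\]
and every $\zeta_{L_v}(s)$ is finite by Theorem~\ref{thm:local}. For almost all
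$v$, Theorem~\ref{thm:generic} gives
\[
\zeta_{L_v}(s)-1\leq C^{1+s}\sum_{\ell\geq1}
\Bigl(q_v^{(2-3s)\ell}+q_v^{(2-2s)\ell-1}\Bigr)
\leq C_s\bigl(q_v^{2-3s}+q_v^{1-2s}\bigr)\leq2C_s\,q_v^{-s},
\]
where $C_s$ depends only on $s$. So the Euler product converges at $s$.
\end{proof}

\subsection{Congruence filtrations}\label{sec:filtrations}

Fix a non-archimedean place $v$ and put $\lri=\gri_v$. Identify $\bfG$ with
$\SL_3$ over a finite extension $K$ of $k_v$, with ring of integers $\Lri$, and
set
\begin{align*}
G&=\bfG(k_v)\cap\SL_3(\Lri), & G^n&=G\cap(1+\pi^n\Mat_3(\Lri)),\\
\mfg&=\Lie(\bfG)(k_v)\cap\Mat_3(\Lri), & \mfg_n&=\mfg/\pi^n\mfg.
\end{align*}
Then $\mfg$ is an $\lri$-Lie lattice of rank $8$ with
$K\otimes_\lri\mfg=\spl_3(K)$, and $\mfg_n$ embeds in
$\Mat_3(\Lri/\pi^n\Lri)$. A bar denotes reduction modulo $\pi$.

We call the situation of Theorem~\ref{thm:generic} the \emph{generic case}.
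There either $\Lri=\lri$ and $\mfg=\spl_3(\lri)$, or $\Lri\vert\lri$ is
unramified quadratic and $\mfg$ consists of the skew-hermitian matrices of
trace $0$. We write $A\ll B$ if $A\leq cB$ for a constant $c$. In the generic
case $c$ is absolute. Otherwise it may depend on $G$, but never on $n$
or~$\ell$.

Fix $t\geq1$. For $j\geq t$ the map
\[
\sigma_j\colon G^j\to\Mat_3(\Lri/\pi^t\Lri),\qquad g\mapsto\pi^{-j}(g-1),
\]
is a $G$-equivariant homomorphism to the additive group, with kernel $G^{j+t}$.
For $g\in G^i$ and $h\in G^j$ with $i,j\geq t$, the identity
$ghg^{-1}h^{-1}=1+(gh-hg)g^{-1}h^{-1}$ shows that
\begin{equation}\label{equ:commutator}
ghg^{-1}h^{-1}\in G^{i+j},\qquad
\sigma_{i+j}(ghg^{-1}h^{-1})=[\sigma_i(g),\sigma_j(h)].
\end{equation}
For all large $j$, the logarithm is an isometric bijection $G^j\to\pi^j\mfg$
for the maximum norm, and $\log g\equiv g-1$ modulo $\pi^{j+t}$ for
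$g\in G^j$. So there is an $a\geq t$ such that
\begin{equation}\label{equ:layers}
\sigma_j(G^j)=\mfg_t\qquad\text{for all }j\geq a.
\end{equation}
In the generic case we take $a=t=1$. Then \eqref{equ:layers} holds by Hensel's
lemma, which also shows that $G/G^1$ is the finite group in (F3), of order
$q^3(q^2-1)(q^3-\epsilon)$. In particular $\lvert G/G^n\rvert\gg q^{8n}$.

\subsection{Centralisers and commuting pairs}

For a finite group or Lie ring $H$, let $\cp(H)$ be the number of commuting
pairs in $H\times H$. A finite group $H$ has $\cp(H)/\lvert H\rvert$ conjugacy
classes.

\begin{lem}\label{lem:centraliser}
Let $F$ be an algebraically closed field of characteristic different from $3$.
\begin{enumerate}
\item[(a)] The centraliser in $\spl_3(F)$ of a non-zero $X\in\spl_3(F)$ has
  dimension $4$ if $X-c$ has rank one for some scalar $c$, which is then
  unique. Otherwise it has dimension~$2$.
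\item[(b)] If $Y,Z\in\spl_3(F)$ are linearly independent, their common
  centraliser has dimension at most $2$, and the map
  $(U,V)\mapsto[U,Z]+[Y,V]$ on $\spl_3(F)^2$ has rank at least $6$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\Mat_3(F)=F\oplus\spl_3(F)$, we may compute centralisers in $\Mat_3(F)$
modulo scalars.

(a) If all eigenspaces of $X$ are lines, its centraliser is $F[X]$, of
dimension $2$ modulo scalars. Otherwise exactly one eigenspace is a plane, and
$X=c+uw$ for a non-zero column $u$ and row $w$. A matrix $A$ commutes with $uw$
if and only if $Au=\mu u$ and $wA=\mu w$ for some $\mu\in F$. Subtracting a
scalar from $A$ we make $\mu=0$. This leaves the space
$\Hom(F^3/Fu,\ker w)$, of dimension~$4$.

(b) By (a) we may assume that $Y=c+uw$ and $Z=c'+u'w'$. The matrices $uw$ and
$u'w'$ are independent, so after transposing if necessary, $u$ and $u'$ are
independent. We must bound the dimension of the space of matrices $A$ with
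\[
Au=0,\quad wA=0,\quad Au'=\mu'u',\quad w'A=\mu'w'\quad\text{for some }\mu'\in F.
\]
The subspace where $\mu'=0$ has codimension at most $1$, and it equals
$\Hom(F^3/\langle u,u'\rangle,\ker w\cap\ker w')$. If $w,w'$ are independent,
this subspace has dimension $1$. If they are dependent, it has dimension $2$,
and $wA=0$ forces $\mu'=0$. This proves the first claim. The second follows
because the common centraliser is the orthogonal complement of the image of the
map, with respect to the non-degenerate trace form.
\end{proof}

Dimensions are unchanged by field extension, so the lemma applies to
$k_v\otimes_\lri\mfg$ and, in the generic case, to $\mfg_1$. A non-zero element
is \emph{regular} or \emph{irregular} according as its centraliser has
dimension $2$ or $4$.

\begin{lem}\label{lem:residue}
In the generic case, $\mfg_1$ has $\ll q^5$ irregular elements. Let
$\mfc\subseteq\mfg_1$ be the centraliser of one of them. The numbers of
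commuting pairs in
\[
\mfg_1\times\mfg_1,\qquad(\mfc\smallsetminus0)\times\mfg_1,\qquad
\mfc\times\mfc
\]
are $\ll q^{10}$, $\ll q^7$ and $\ll q^6$ respectively.
\end{lem}

\begin{proof}
An irregular element is the trace-free part of a unique matrix $R$ of rank one.
By uniqueness, $R$ has entries in $\Lri/\pi\Lri$ and is skew-hermitian in the
unitary case. Up to a factor in $\F_q^\times$, it is determined in the linear
case by its column and row spaces, two lines in $\F_q^3$. In the unitary case
it is determined up to such a factor by its column space, a line in
$\F_{q^2}^3$. Either way there are $\ll q^5$ possibilities.

Let $\mfc$ be the centraliser of the irregular element $X$. If $R$ commutes
with $X$, the lines above are right or left eigenlines of $X$. A non-scalar
$3\times3$ matrix over a finite field $F$ has at most $\lvert F\rvert+2$
eigenlines. So $\mfc$ contains $\ll q^3$ irregular elements.

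Now sum the sizes of the centralisers over the first entry of a pair. The first
two numbers are $\ll q^8q^2+q^5q^4+q^8$ and $\ll q^4q^2+q^3q^4$. By
Lemma~\ref{lem:centraliser}(b), an element of $\mfc\smallsetminus\F_qX$
commutes with at most $q^2$ elements of $\mfc$. So the third number is at most
$q^4q^2+q\,q^4$.
\end{proof}

For $X\in\mfg_1$ and $n\geq1$, let $\mfh_n(X)\subseteq\mfg_n$ and
$H_n(X)\leq G/G^n$ consist of the elements whose reduction modulo $\pi$
commutes with $X$. The next lemma is the main step.

\begin{lem}\label{lem:pairs}
At every place, $\cp(\mfg_n)\ll q^{10n}$. In the generic case,
$\cp(\mfh_n(X))\ll q^{10n-4}$ for every irregular $X\in\mfg_1$.
\end{lem}

\begin{proof}
Let $\mu$ be the Haar probability measure on $\mfg^2$. For
$\Omega\subseteq\mfg_1^2$ and $n\in\Z$ put
\[
P_n(\Omega)=q^{6n}\,\mu\{(Y,Z)\mid(\bar Y,\bar Z)\in\Omega,\
[Y,Z]\in\pi^n\mfg\}.
\]
We have to show, for $n\geq1$, that $P_n(\mfg_1^2)\ll1$ and
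$P_n(\mfc^2)\ll q^{-4}$, where $\mfc$ is the centraliser of $X$. All assertions
involving $\mfc$ refer to the generic case. We sort the pairs by the dimension
of the span of $\bar Y$ and $\bar Z$.

\emph{Dimension $2$.} Write $\Omega^*$ for the set of linearly independent
pairs in $\Omega$. We claim that, for $n\geq1$,
\begin{equation}\label{equ:independent}
\begin{gathered}
P_n\bigl((\mfg_1^2)^*\bigr)\ll1,\qquad
P_n\bigl(((\mfc\smallsetminus0)\times\mfg_1)^*\bigr)\ll q^{-3},\\
P_n\bigl((\mfc^2)^*\bigr)\ll q^{-4}.
\end{gathered}
\end{equation}
For $i\geq1$ we have
\[
[Y+\pi^iU,Z+\pi^iV]\equiv[Y,Z]+\pi^i([U,Z]+[Y,V])\pmod{\pi^{i+1}}.
\]
In the generic case, Lemma~\ref{lem:centraliser}(b) therefore shows that a
commuting pair in $\mfg_i$ with independent reductions has at most $q^{10}$
commuting lifts to $\mfg_{i+1}$. If $\Omega$ contains $N$ commuting pairs, it
follows that $P_n(\Omega^*)\leq q^{6n-16n}Nq^{10(n-1)}=q^{-10}N$. Now
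\eqref{equ:independent} follows from Lemma~\ref{lem:residue}.

At an arbitrary place, apply Lemma~\ref{lem:centraliser}(b) in characteristic
$0$. It shows that the derivative of the bracket has rank at least $6$ on the
compact set of pairs with independent reductions. By the inverse function
theorem, this set is covered by finitely many compact open charts, in each of
which six coordinates of $[Y,Z]$ are among the coordinate functions. In each
chart the condition $[Y,Z]\in\pi^n\mfg$ defines a set of measure $\ll q^{-6n}$.
This gives the first bound in \eqref{equ:independent}.

\emph{Dimension $1$.} For $B\subseteq\mfg_1\smallsetminus0$ put
$D(B)=\{(y,cy)\mid y\in B,\ c\in\F_q\}$. Fix $Y$ with $\bar Y\in B$. The
bracket $[Y,Z]$ depends only on the image of $Z$ in $\mfg/\lri Y\cong\lri^7$,
and $\bar Z\in\F_q\bar Y$ means that this image is divisible by~$\pi$. Dividing
it by $\pi$, we obtain
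\begin{equation}\label{equ:dependent}
P_n(D(B))=q^6q^{-7}P_{n-1}(B\times\mfg_1).
\end{equation}
Consequently
\[
P_n(B\times\mfg_1)=P_n\bigl((B\times\mfg_1)^*\bigr)
+q^{-1}P_{n-1}(B\times\mfg_1),
\]
with $P_0(B\times\mfg_1)=q^{-8}\lvert B\rvert$. Using
\eqref{equ:independent} and summing a geometric series, we see that
$P_n(B\times\mfg_1)$, for $n\geq0$, is $\ll1$ when $B=\mfg_1\smallsetminus0$
and $\ll q^{-3}$ when $B=\mfc\smallsetminus0$. By \eqref{equ:dependent} and the
symmetry between $Y$ and $Z$, the pairs with a one-dimensional span contribute
$\ll1$ to $P_n(\mfg_1^2)$ and $\ll q^{-4}$ to $P_n(\mfc^2)$.

\emph{Dimension $0$.} Dividing both $Y$ and $Z$ by $\pi$ gives
\[
P_n(\{(0,0)\})=q^{12}q^{-16}P_{n-2}(\mfg_1^2).
\]

Adding the three cases, $P_n(\mfg_1^2)\leq O(1)+q^{-4}P_{n-2}(\mfg_1^2)$ for
$n\geq1$. Since $P_n(\mfg_1^2)\leq1$ for $n\leq0$, we get $P_n(\mfg_1^2)\ll1$
for all $n$. Each of the three contributions to $P_n(\mfc^2)$ is then
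$\ll q^{-4}$.
\end{proof}

A Cayley map transfers these bounds to the groups. Note that $H_n(0)=G/G^n$ and
$\mfh_n(0)=\mfg_n$.

\begin{lem}\label{lem:cayley}
In the generic case, for all $X\in\mfg_1$ and $n\geq1$,
\[
\lvert H_n(X)\rvert\leq15\,\lvert\mfh_n(X)\rvert
\qquad\text{and}\qquad
\cp(H_n(X))\leq15^2\cp(\mfh_n(X)).
\]
\end{lem}

\begin{proof}
Let $z$ range over the units of $\Lri/\pi^n\Lri$, of norm $1$ in the unitary
case. Given $g\in G/G^n$, the matrix $1+zg$ is invertible unless $\bar z$ takes
one of at most three values. This leaves at least $(q-4)q^{n-1}\geq q^n/5$
choices of $z$. For each of them put $y=(1-zg)(1+zg)^{-1}$, which is
skew-hermitian in the unitary case. Let $\varphi(g,z)\in\mfg_n$ be the
trace-free part of~$y$.

The fibres of $\varphi$ have at most $3q^n$ elements. Indeed, there are $q^n$
possibilities for the trace of $y$, the matrix $y$ determines
$zg=2(1+y)^{-1}-1$, and $z^3=\det(zg)$ leaves at most three possibilities for
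$z$. Moreover $\varphi(g,z)$ commutes with everything that commutes with $g$,
both modulo $\pi^n$ and modulo $\pi$. So $\varphi$ takes elements of $H_n(X)$
to elements of $\mfh_n(X)$, and commuting pairs to commuting pairs. Both
inequalities follow by double counting.
\end{proof}

\subsection{Character degrees and Clifford theory}

Let $t$ and $a$ be as in \eqref{equ:layers}, and let $\theta$ be an irreducible
character of $G^a$ of level $\ell\geq2a$. By \eqref{equ:commutator}, the group
$G^{\ell-t}/G^\ell$ is central in $G^a/G^\ell$. It therefore acts through a
linear character $\lambda\circ\sigma_{\ell-t}$, where $\lambda$ is a character
of the additive group $\mfg_t$. Put
\[
R_\lambda=\{Y\in\mfg_t\mid\lambda([Y,Z])=1\text{ for all }Z\in\mfg_t\}.
\]

\begin{lem}\label{lem:degree}
We have $\theta(1)^2\geq\lvert\mfg_t:R_\lambda\rvert^{m}$, where
$m=\lfloor(\ell-2a)/t\rfloor$.
\end{lem}

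\begin{proof}
Let $\rho$ be a unitary representation affording $\theta$. Suppose that
$a\leq j\leq\ell-t-a$ and that $g\in G^j$ satisfies
$\sigma_j(g)\notin R_\lambda$. By \eqref{equ:commutator} and
\eqref{equ:layers} there is an $h\in G^{\ell-t-j}$ for which
$\rho(ghg^{-1}h^{-1})$ is a scalar different from $1$. Then $\rho(g)$ is
conjugate to $c\rho(g)$ for some $c\neq1$, so $\theta(g)=0$.

For each of the $m$ indices $j=a,a+t,\dots,a+(m-1)t$, choose a set
$T_j\subseteq G^j$ which $\sigma_j$ maps bijectively onto a transversal for
$R_\lambda$ in $\mfg_t$. Consider the products $g_ag_{a+t}\cdots g_{a+(m-1)t}$
with $g_j\in T_j$. If the factors of two such products $g,g'$ first differ at
the index $j$, then $g^{-1}g'\in G^j$ and
$\sigma_j(g^{-1}g')\notin R_\lambda$. Hence
$\Tr(\rho(g)^*\rho(g'))=\theta(g^{-1}g')=0$. We have found
$\lvert\mfg_t:R_\lambda\rvert^m$ non-zero, pairwise orthogonal operators in a
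space of dimension $\theta(1)^2$.
\end{proof}

We also use Gallagher's inequality \cite{Ga}: if $N$ is normal in a finite
group $T$ and $\lambda$ is a $T$-invariant linear character of $N$, then the
number of irreducible characters of $T$ above $\lambda$ is at most the class
number of $T/N$. (The former is the dimension of the centre of a twisted group
algebra of $T/N$, and a central element is determined by one coefficient from
each conjugacy class.)

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
By Lemmas~\ref{lem:pairs} and~\ref{lem:cayley}, the class number of $G/G^\ell$
is $\ll q^{10\ell}/q^{8\ell}$. This proves (a). For $\ell=1$, parts (b) and (c)
follow from (F3). So let $\ell=n+1$ with $n\geq1$.

Fix a non-trivial additive character $\psi$ of $\F_q$. The characters of
$G^n/G^\ell\cong\mfg_1$ are the maps $\lambda_X(Y)=\psi(\Tr(XY))$ with
$X\in\mfg_1$. By Clifford's theorem, an irreducible character $\chi$ of $G$ of
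level $\ell$ lies above the $\lambda_X$ for $X$ in a single non-zero $G$-orbit.
Let $d\in\{2,4\}$ be the dimension of the centraliser of $X$.

By Lemma~\ref{lem:cayley}, the orbit has
$\lvert G/G^1\rvert/\lvert H_1(X)\rvert\gg q^{8-d}$ elements. For each $X$ in
the orbit, the $\lambda_X$-eigenspace is a non-zero representation of $G^1$.
Since $\Tr(X[Y,Z])=\Tr([X,Y]Z)$, the group $R_{\lambda_X}$ is the centraliser
of $X$. By Lemma~\ref{lem:degree} with $a=t=1$, the eigenspace has dimension at
least $q^{(8-d)(\ell-2)/2}$. Therefore
\[
\chi(1)\gg q^{(8-d)\ell/2}=
\begin{cases}
q^{3\ell}&\text{if $X$ is regular,}\\
q^{2\ell}&\text{if $X$ is irregular.}
\end{cases}
\]
This proves (b). For (c) it remains to count the $\chi$ for which $X$ is
irregular. The stabiliser of $\lambda_X$ in $G/G^n$ is $H_n(X)$. By the
Clifford correspondence and Gallagher's inequality, at most
$\cp(H_n(X))/\lvert H_n(X)\rvert$ irreducible characters of $G$ lie above the
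orbit of $X$. This orbit has $\lvert G/G^n\rvert/\lvert H_n(X)\rvert$ elements.
By Lemmas~\ref{lem:residue}, \ref{lem:pairs} and~\ref{lem:cayley}, the number
in question is thus at most
\[
\sum_{X\text{ irregular}}\frac{\cp(H_n(X))}{\lvert G/G^n\rvert}
\ll q^5\cdot\frac{q^{10n-4}}{q^{8n}}=q^{2\ell-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Fix $s>1$ and an $\lri$-basis of $\mfg$. A non-zero linear form
$f\colon\mfg\to\lri$ can be written as $Y\mapsto\Tr(XY)$ with
$0\neq X\in\spl_3(K)$. By Lemma~\ref{lem:centraliser}(a), the matrix $M_f$ of
the alternating form $f([\,\cdot\,,\cdot\,])$ has rank at least $4$. The forms
$f\not\equiv0\pmod\pi$ make up a compact set. Hence there is an $e\geq0$ such
that, for each of them, $M_f$ has a $4\times4$ minor of valuation at most $e$.

Choose $t$ so large that $\beta=2-e/(2t)$ satisfies $\beta s>2$. Then choose
$a$ as in \eqref{equ:layers}, so large that $\pi^a\in p\lri$ and that
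$\log\colon G^a\to\pi^a\mfg$ is an isometric bijection. Implied constants may
now depend on $t$ and~$a$.

We first count characters. For $g\in G^a$ and any matrix $A$, estimating the
logarithmic series term by term gives
$\lVert[\log g,A]\rVert\leq\lVert[g,A]\rVert$. Applying this twice, we see that
the injection $G^a/G^\ell\to\mfg_\ell$ induced by $\log$ takes commuting pairs
to commuting pairs. Its image has $q^{8(\ell-a)}$ elements. By
Lemma~\ref{lem:pairs}, the group $G^a$ therefore has $\ll q^{2\ell}$
irreducible characters of level $\ell$.

Let $\theta$ be one of them, with $\ell\geq2a$, and let $\lambda$ be as in
Lemma~\ref{lem:degree}. Fix an additive character $\psi$ of $\lri$ which is
trivial on $\pi^t\lri$ but not on $\pi^{t-1}\lri$. Then $\lambda=\psi\circ f$
for some linear form $f\colon\mfg\to\lri$. As $G^{\ell-1}$ is not in the kernel
of $\theta$, the character $\lambda$ is non-trivial on $\pi^{t-1}\mfg_t$, so
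$f\not\equiv0\pmod\pi$. The group $R_\lambda$ is the kernel of $M_f$ modulo
$\pi^t$. The valuations of the first four elementary divisors of $M_f$ add up
to at most $e$, so $\lvert\mfg_t:R_\lambda\rvert\geq q^{4t-e}$.
Lemma~\ref{lem:degree} now gives $\theta(1)\gg q^{\beta\ell}$.

Only finitely many characters have level less than $2a$. Hence
\[
\zeta_{G^a}(s)\ll1+\sum_{\ell\geq2a}q^{(2-\beta s)\ell}<\infty.
\]
Since $U$ and $G^a$ are commensurable, $\alpha(U)\leq s$ by (F1). As $s>1$ was
arbitrary, $\alpha(U)\leq1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKOV10} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{On
representation zeta functions of groups and a conjecture of Larsen--Lubotzky},
C. R. Math. Acad. Sci. Paris \textbf{348} (2010), 363--367.

\bibitem{AKOV13} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Representation
zeta functions of compact $p$-adic analytic groups and arithmetic groups}, Duke
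Math. J. \textbf{162} (2013), 111--197.

\bibitem{AKOV16a} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Similarity
classes of integral $\mathfrak{p}$-adic matrices and representation zeta
functions of groups of type $A_2$}, Proc. Lond. Math. Soc. \textbf{112} (2016),
267--350.

\bibitem{AKOV16b} N.~Avni, B.~Klopsch, U.~Onn and C.~Voll, \emph{Arithmetic
groups, base change, and representation growth}, Geom. Funct. Anal. \textbf{26}
(2016), 67--135.

\bibitem{AOPV} N.~Avni, U.~Onn, A.~Prasad and L.~Vaserstein, \emph{Similarity
classes of $3\times3$ matrices over a local principal ideal ring}, Comm.
Algebra \textbf{37} (2009), 2601--2615.

\bibitem{BKMS} M.~Bardestani, C.~Karimianpour, K.~Mallahi-Karai and
H.~Salmasian, \emph{Faithful representations of Chevalley groups over quotient
rings of non-Archimedean local fields}, arXiv:1403.3722.

\bibitem{BV} V.~Blomer and C.~Voll, \emph{Analytic properties of representation
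zeta functions of groups of type $\mathsf{A}_2$}, arXiv:2509.13254.

\bibitem{Ga} P.~X.~Gallagher, \emph{The number of conjugacy classes in a finite
group}, Math. Z. \textbf{118} (1970), 175--179.

\bibitem{Hi} G.~Hill, \emph{Regular elements and regular characters of
$\mathrm{GL}_n(\mathcal{O})$}, J. Algebra \textbf{174} (1995), 610--635.

\bibitem{IM} A.~Iliev and L.~Manivel, \emph{Severi varieties and their
varieties of reductions}, arXiv:math/0306328.

\bibitem{LL} M.~Larsen and A.~Lubotzky, \emph{Representation growth of linear
groups}, J. Eur. Math. Soc. \textbf{10} (2008), 351--390.

\bibitem{OPS} U.~Onn, A.~Prasad and P.~Singla, \emph{Representation zeta
functions of groups of type $A_2$ in positive characteristic},
arXiv:2308.07073.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number
theory}, Academic Press, Boston, 1994.

\bibitem{SS} B.~A.~Sethuraman and K.~\v{S}ivic, \emph{Jet schemes of the
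commuting matrix pairs scheme}, arXiv:0902.3467.

\bibitem{SF} W.~A.~Simpson and J.~S.~Frame, \emph{The character tables for
$\mathrm{SL}(3,q)$, $\mathrm{SU}(3,q^2)$, $\mathrm{PSL}(3,q)$,
$\mathrm{PSU}(3,q^2)$}, Canad. J. Math. \textbf{25} (1973), 486--494.

\end{thebibliography}

\end{document}
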